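# Complete Compositional Syntax for Transducers on Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carette, de Visme, Ducros, Lutfalla and Moutot gave a language of string diagrams for sofic relations on $\mathbb Z$, which is complete thanks to a conditional simulation rule. We determine all the finitely generated groups on which such a completeness theorem is possible. On every virtually free group we give a complete theory made of unconditional equations: the structural ones, one schema and two further equations. If the group is infinite, no finite set of equations can replace the schema. On every other finitely generated group, no effective proof system is both sound and complete. As a consequence, equality of sofic subshifts is decidable exactly on the virtually free groups.

## 1 Introduction

A bi-infinite word is a coloring of the group $\mathbb Z$. A run of a transducer on that word is a second, hidden coloring, tied to the first by local constraints. This description makes sense on any finitely generated group. On $\mathbb Z^2$ it gives Wang tilings, and on free groups it gives automata on unrooted trees. The relations described in this way are called sofic, and a basic problem is to prove that two descriptions define the same relation.

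Carette et al. [C+25] solve this problem on $\mathbb Z$ with string diagrams: two diagrams with the same behavior can be rewritten into one another. Their key rule is a *simulation principle*, which applies once a relation between two state sets has been shown to satisfy three premises. Their proof goes through a canonical deterministic presentation, so it depends on reading words from left to right. They propose general groups as a direction for future work.

Decidability results suggest how far one can hope to go. The monadic second-order (MSO) theory of a Cayley graph is decidable exactly when the group is *virtually free*, that is, has a free subgroup of finite index [MS85, KL05]. This does not settle the question. On virtually free groups it gives no axioms besides the list of all true equations. On the other groups it does not exclude a complete theory, because equations between diagrams form only a small fragment of MSO. The natural obstruction would be undecidability of the domino problem, but on general non-virtually free groups this is an open conjecture [BS18, BB26].

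In this paper we answer the question for all finitely generated groups. The language $G$-**Trans** and its structural equations are defined in Section 2.

**Theorem 1.1.** *Let $G$ be a finitely generated group.*

1. *If $G$ is virtually free, then the structural equations, the recursion schema (R), the end equation (E) and the coset equation (C) are sound and complete for $G$-**Trans**. If $G$ is finite, (R) and (E) are omitted.*
2. *If $G$ is infinite and virtually free, no finite set of sound equations completes the structural ones.*
3. *If $G$ is not virtually free, the true equations of $G$-**Trans** are not recursively enumerable. Hence no effective proof system, with or without conditional rules, is sound and complete.*

The theorem adds to [C+25] already for $G=\mathbb Z$. Over our structural equations, the simulation principle can be replaced by unconditional equations, and infinitely many are needed. The third item requires no assumption on the word problem or on a presentation of $G$. We do not treat the finite-word calculus of [C+25].

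Section 2 sets up the diagrams. Section 3 proves completeness on free groups, and Section 4 establishes the first two items. Section 5 proves the third item and derives consequences for subshifts and cellular automata. Auxiliary proofs are in the appendix.

## 2 Relations on Groups and their Diagrams

An *alphabet* is a non-empty finite set. As in [C+25], we treat relations between alphabets as a strict symmetric monoidal category **FinRel**, with product $\times$ and unit the singleton $\mathbb 1$. We write $R^t$ for the transpose of $R$, $\Delta:A\to A\times A$ for copying, and $!:A\to\mathbb 1$ for discarding. The cap is $\eta=\Delta\circ{!^t}$ and the cup is $\epsilon=\eta^t$.

Fix a group $G$ with a finite symmetric generating set $S$ not containing $1$. In algorithmic statements, group elements are given as words over $S$.

**Definition 2.1 (Diagrams).** The diagrams of $G$-**Trans** are built with $\circ$ and $\times$ from two kinds of generators:

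- a *box* $R:A\to B$ for each relation $R$;
- a *shift* $\sigma^g_A:A\to A$ for each alphabet $A$ and each $g\in G$.

A diagram $D:A\to B$ denotes a relation $[\![D]\!]$ from $A^G$ to $B^G$. A box acts at every position, and $\sigma^g$ sends $x$ to $h\mapsto x(hg)$.

For $G=\mathbb Z$ this is the language of [C+25] with a different primitive. Their feedback is a wire closed by a cup, a cap and a shift. Conversely, a shift is the feedback of a swap.

A *predicate* on $A$ is a diagram $A\to\mathbb 1$, and it denotes a subset of $A^G$. A *term* is a diagram whose boxes are all functions. Terms denote exactly the *block maps*, whose output at $g$ is a fixed function of the input on $gK$ for a finite set $K$. A predicate is *local* if it has the form $R\circ t$ with $R$ a box and $t$ a term. Local predicates denote exactly the subshifts of finite type. We use the notation

$$\top={!},\qquad \varphi\wedge\psi=(\varphi\times\psi)\circ\Delta,\qquad \varphi(t)=\varphi\circ t,\qquad \exists y.\varphi(x,y)=\varphi\circ(\mathrm{id}\times{!^t}).$$

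**Definition 2.2 (Structural Equations).** The structural equations are the following.

- **(S1)** The equations of a strict symmetric monoidal category, and those stating that identities, swaps, composites and products of boxes are computed in **FinRel**.
- **(S2)** $\sigma^g_{A\times B}=\sigma^g_A\times\sigma^g_B$ and $\sigma^g_{\mathbb 1}=\mathrm{id}$.
- **(S3)** $\sigma^1=\mathrm{id}$ and $\sigma^g\circ\sigma^h=\sigma^{gh}$.
- **(S4)** *Sliding:* $\sigma^g_B\circ R=R\circ\sigma^g_A$ for every box $R:A\to B$.
- **(S5)** *Absorption:* $\varphi(x,y)\wedge\exists y'.\varphi(x,y')=\varphi(x,y)$ for every predicate $\varphi$.

These equations hold in the semantics, for every group. From now on, equality of diagrams means provable equality, and $\varphi\vdash\psi$ abbreviates the equation $\varphi\wedge\psi=\varphi$.

A diagram $D:A\to B$ can be bent into the predicate $\epsilon\circ(D\times\mathrm{id})$ and recovered from it with a cap. To prove completeness, it is therefore enough to show that $[\![\varphi]\!]\subseteq[\![\psi]\!]$ implies $\varphi\vdash\psi$.

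The next three statements use only the structural equations and are proved in Appendix A. The first is the familiar reading of relational diagrams as formulas [CW87, BSS18].

**Lemma 2.3 (Logical Rules).**

1. *The relation $\vdash$ is a partial order, with meet $\wedge$ and top $\top$.*
2. *Substitution of terms preserves $\wedge$, $\top$ and $\vdash$. It commutes with quantification over other variables.*
3. *Consecutive quantifiers can be merged, and $\exists y.(\varphi(x,y)\wedge\psi(x))=(\exists y.\varphi(x,y))\wedge\psi(x)$.*
4. *We have $\varphi(x,y)\vdash\psi(x)$ if and only if $\exists y.\varphi(x,y)\vdash\psi(x)$.*

**Proposition 2.4 (Quasi-Normal Form).** *Every predicate equals $\exists y.\theta(x,y)$ for some local $\theta$.*

A subshift is *sofic* if it is the image of a subshift of finite type under a block map. The image of $[\![\theta]\!]$ under $t$ is denoted by $\exists y.(\theta(y)\wedge[x=t(y)])$. So diagrams $A\to B$ denote exactly the sofic subshifts of $(A\times B)^G$, which we call *sofic relations*.

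**Lemma 2.5 (Local Witnesses).** *Let $\theta(x,y)$ and $\theta'(x,z)$ be local predicates. Suppose that a block map $t$ satisfies $(x,t(x,y))\in[\![\theta']\!]$ for all $(x,y)\in[\![\theta]\!]$. Then $\exists y.\theta\vdash\exists z.\theta'$.*

Further equations are thus needed only to provide witnesses that cannot be computed locally.

## 3 Transducers on Free Groups

In this section the group is a free group $F$ of finite positive rank. Let $\Sigma$ consist of a basis and its inverses, and put $\Sigma_s=\Sigma\setminus\{s^{-1}\}$. We view $F$ as the tree with edges $\{g,gs\}$, $s\in\Sigma$.

### 3.1 Presentations of Sofic Relations

**Definition 3.1 (Presentation).** A *presentation* $(Y,L,E)$ over $A$ consists of an alphabet $Y$ of states, a relation $L\subseteq A\times Y$, and relations $E_s\subseteq Y\times Y$ for $s\in\Sigma$, with $E_{s^{-1}}=E_s^t$.

For $U\subseteq F$, a *run* over $x\in A^U$ is a map $y:U\to Y$ such that $(x(g),y(g))\in L$ for all $g\in U$, and $(y(g),y(gs))\in E_s$ whenever $g,gs\in U$. For $U=F$ these conditions define a local predicate $\mathrm{Run}(x,y)$.

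A transducer from $A$ to $B$ is a presentation over $A\times B$. The usual higher block construction turns every diagram into one.

**Proposition 3.2 (Proved in Appendix B.1).** *For every local $\theta(x,y)$ there is a presentation with $\exists y.\theta(x,y)=\exists r.\mathrm{Run}(x,r)$. Moreover, there is a letter-to-letter map $\pi$ such that $(x,\pi(r))\in[\![\theta]\!]$ for every run $r$ over $x\in A^F$.*

### 3.2 Recursion Equations and Completeness

Let $A$ and $Q$ be alphabets, and let $f=(f_s)_{s\in\Sigma}$ be a family of functions $f_s:A\times Q^{\Sigma_s}\to Q$. Let $\mathrm{Rec}_f(x,m)$ be the local predicate on $A\times Q^\Sigma$ stating that

$$m_s(g)=f_s\big(x(g),(m_t(gt))_{t\in\Sigma_s}\big)\qquad\text{for all } g \text{ and all } s\in\Sigma .$$

Here $m_s(g)$ can be seen as a message from $g$ to $gs^{-1}$, computed from the messages that $g$ receives from its other neighbors. The *recursion schema* says that such a network has a consistent state on every input:

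$$\exists m.\mathrm{Rec}_f(x,m)=\top. \tag{R}$$

Let $\mathrm{End}(\omega)$ be the local predicate on $\Sigma$ stating that, for all $g$ and $s$, exactly one of $\omega(g)=s$ and $\omega(gs)=s^{-1}$ holds. The *end equation* says that the tree can be oriented with one outgoing edge at each vertex:

$$\exists\omega.\mathrm{End}(\omega)=\top. \tag{E}$$

Both are sound (Appendix B.2).

**Theorem 3.3 (Completeness).** *Two diagrams of $F$-**Trans** with the same denotation are equal by the structural equations, (R) and (E).*

We do not look for a canonical presentation. Instead we turn a run of one presentation into a run of the other. A first use of (R) attaches a set of candidate states to each vertex. Then (E) and a second use of (R) select one candidate at each vertex.

The difficulty is that (R) provides *some* solution, which need not be the intended one. We therefore design recursions all of whose solutions are usable.

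Fix two presentations $(Y,L,E)$ and $(Z,L',E')$ over $A$. Assume that every $x\in A^F$ with a run in the first also has a run in the second. For $J\subseteq\Sigma$, let $U_J$ consist of $1$ and the reduced words that begin with a letter of $J$. Then $U_\Sigma=F$, and

$$U_J=\{1\}\sqcup\bigsqcup_{t\in J}tU_{\Sigma_t}. \tag{1}$$

The only edges between the pieces of (1) are the edges $\{1,t\}$.

**Definition 3.4 (Types).** The *type* of $u\in A^{U_J}$ is the set of values at $1$ of the runs of the second presentation over $u$. For $q\in Y$, let $\mathrm{Tp}_J(q)$ be the set of types of those $u\in A^{U_J}$ over which the first presentation has a run with value $q$ at $1$. For $a\in A$ and subsets $P_t\subseteq Z$, put

$$\delta_J(a,(P_t)_{t\in J})=\{z\in Z\mid (a,z)\in L'\text{ and }\forall t\in J\ \exists z'\in P_t,\ (z,z')\in E'_t\}.$$

By our assumption, every member of $\mathrm{Tp}_\Sigma(q)$ is non-empty.

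**Lemma 3.5 (Gluing).** *Let $(a,q)\in L$. For each $t\in J$, let $(q,q_t)\in E_t$ and $P_t\in\mathrm{Tp}_{\Sigma_t}(q_t)$. Then $\delta_J(a,(P_t)_t)\in\mathrm{Tp}_J(q)$.*

*Proof.* For each $t$, choose $u_t$ of type $P_t$ with a run of the first presentation whose value at $1$ is $q_t$. Following (1), place $a$ at $1$ and the translate of $u_t$ on $tU_{\Sigma_t}$. This defines $u\in A^{U_J}$. The chosen runs glue to a run over $u$ with value $q$ at $1$.

A run of the second presentation over $u$ consists of a state $z$ with $(a,z)\in L'$ and, for each $t$, a run over $u_t$ whose value $z'$ at $1$ satisfies $(z,z')\in E'_t$. So the type of $u$ is $\delta_J(a,(P_t)_t)$. ∎

Call a map $N:F\to 2^Z$ *consistent over $x$* if it satisfies the following.

1. Each $N(g)$ is non-empty, and $(x(g),z)\in L'$ for all $z\in N(g)$.
2. For all $g$, all $z\in N(g)$ and all $s\in\Sigma$, some $z'\in N(gs)$ satisfies $(z,z')\in E'_s$.

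**Proposition 3.6 (Determinization).** *There is a family $f$, with input alphabet $A\times Y$ and values in $2^Z$, with the following property. If $y$ is a run of the first presentation over $x$, and $m$ is any solution of $\mathrm{Rec}_f((x,y),m)$, then*

$$N(g)=\delta_\Sigma\big(x(g),(m_t(gt))_{t\in\Sigma}\big)$$

*is consistent over $x$.*

*Proof.* Let $f_s((a,q),(P_t)_t)$ be $\delta_{\Sigma_s}(a,(P_t)_t)$ if this set belongs to $\mathrm{Tp}_{\Sigma_s}(q)$. Otherwise let it be a fixed member of $\mathrm{Tp}_{\Sigma_s}(q)$, or $\varnothing$ if that family has no member.

Translating and restricting $y$ shows that each family $\mathrm{Tp}_{\Sigma_s}(y(g))$ has a member. Hence $m_s(g)\in\mathrm{Tp}_{\Sigma_s}(y(g))$ for all $g$ and $s$. By Lemma 3.5, the first case in the definition of $f_s$ then applies everywhere:

$$m_s(g)=\delta_{\Sigma_s}\big(x(g),(m_t(gt))_{t\in\Sigma_s}\big). \tag{2}$$

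The same lemma gives $N(g)\in\mathrm{Tp}_\Sigma(y(g))$. So $N(g)$ is non-empty, and the first condition holds.

Let $z\in N(g)$ and $s\in\Sigma$. Choose $z'\in m_s(gs)$ with $(z,z')\in E'_s$. By (2), $z'$ meets all the requirements for belonging to $N(gs)$, except possibly the one in direction $s^{-1}$. That one is witnessed by $z$, since (2) also gives $N(g)\subseteq m_{s^{-1}}(g)$. ∎

**Proposition 3.7 (Selection).** *There are a family $h$, with input alphabet $2^Z\times\Sigma$ and values in $Z$, and a block map $(N,\omega,n)\mapsto z$, with the following property. If $N$ is consistent over $x$, and $\mathrm{End}(\omega)$ and $\mathrm{Rec}_h((N,\omega),n)$ hold, then $z$ is a run of the second presentation over $x$.*

*Proof.* For $P\subseteq Z$, $r\in\Sigma$ and $z'\in Z$, choose $c(P,r,z')$ in the first non-empty set among

$$\{z\in P\mid(z,z')\in E'_r\},\qquad P,\qquad Z.$$

Let $h_s((P,r),(z_t)_{t\in\Sigma_s})$ be $c(P,r,z_r)$ if $r\in\Sigma_s$, and a fixed state otherwise. Define

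$$z(g)=c(N(g),r,n_r(gr)),\qquad\text{where } r=\omega(g).$$

Then $z(g)\in N(g)$ for every $g$, so $(x(g),z(g))\in L'$.

Fix $g$ and let $r=\omega(g)$. Since $\omega(gr)\neq r^{-1}$, the recursion gives $n_r(gr)=z(gr)$. Consistency at $gr$ in direction $r^{-1}$ shows that $z(g)$ was chosen in the first of the three sets. Thus $(z(g),z(gr))\in E'_r$. Every edge of the tree has the form $\{g,g\omega(g)\}$, so $z$ is a run. ∎

*Proof of Theorem 3.3.* Suppose $[\![\varphi]\!]\subseteq[\![\psi]\!]$. By Propositions 2.4 and 3.2, we may write $\varphi=\exists y.\mathrm{Run}(x,y)$ and $\psi=\exists z.\mathrm{Run}'(x,z)$ for two presentations as above. The map $N$ is a term in $x$ and $m$. Using (R) twice, (E) once, and Lemma 2.3, we get

$$\varphi=\exists y,m,\omega,n.\ \big(\mathrm{Run}(x,y)\wedge\mathrm{Rec}_f((x,y),m)\wedge\mathrm{End}(\omega)\wedge\mathrm{Rec}_h((N,\omega),n)\big).$$

The predicate under the quantifiers is local. By Propositions 3.6 and 3.7, a block map sends each of its solutions to a run of the second presentation over $x$. Lemma 2.5 gives $\varphi\vdash\psi$. ∎

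**Remark 3.8.** For $F=\mathbb Z$, a constant $\omega$ satisfies $\mathrm{End}$, so (E) follows from Lemma 2.5. The schema (R) says that a complete deterministic automaton, reading in either direction, has a run on every bi-infinite word. These are instances of the simulation principle of [C+25] in which one automaton has a single state. Over our structural equations, they imply all its other instances.

## 4 Transducers on Virtually Free Groups

Let $G$ be finitely generated and virtually free. Fix a free subgroup $F$ of finite index, which has finite rank, and a finite set $T$ with $G=\bigsqcup_{t\in T}Ft$.

### 4.1 Coset Equation and Completeness

We read (R) and (E) in $G$-**Trans** using the shifts by elements of $F$, and omit them if $F$ is trivial. They remain sound, because they can be solved separately on each left coset of $F$.

For $t\in T$ and $g\in G$, let $t\cdot g\in T$ be the representative of $Ftg$. Let $\mathrm{Cos}(c)$ be the local predicate on $T$ stating that $c(gs)=c(g)\cdot s$ for all $g\in G$ and $s\in S$. Its solutions are the maps $g\mapsto t\cdot g$. The *coset equation* is therefore sound:

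$$\exists c.\mathrm{Cos}(c)=\top. \tag{C}$$

**Theorem 4.1 (Completeness).** *Two diagrams of $G$-**Trans** with the same denotation are equal by the structural equations, (R), (E) and (C).*

The idea is to pack each block $fT$ into a single letter. For $x\in A^G$, define $\tilde x\in(A^T)^F$ by $\tilde x(f)_t=x(ft)$. The map $x\mapsto\tilde x$ is a bijection.

A local constraint at $ft$ reads letters $x(ftk)$ for finitely many $k$. If $tk=f't'$ with $f'\in F$ and $t'\in T$, then

$$x(ftk)=\tilde x(ff')_{t'}. \tag{3}$$

So each local predicate $\theta$ over $G$ yields a local predicate $\tilde\theta$ over $F$ that denotes $\{\tilde u\mid u\in[\![\theta]\!]\}$. For $\varphi=\exists y.\theta(x,y)$, put $\tilde\varphi=\exists v.\tilde\theta(\cdot,v)$. Over $F$ it denotes $\{\tilde x\mid x\in[\![\varphi]\!]\}$.

Every diagram over $F$ is also a diagram over $G$. Let $\beta$ be the term $(\sigma^t)_{t\in T}$, so that $(\beta x)(g)_t=x(gt)$.

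**Proposition 4.2.** *The structural equations and (C) prove $\varphi(x)=\tilde\varphi(\beta x)$.*

*Proof.* Over $G$, a pair $(u,v)$ satisfies $\tilde\theta$ exactly when, for every $g_0\in G$, the map $f\mapsto(u,v)(g_0f)$ satisfies $\tilde\theta$ over $F$. The set $[\![\theta]\!]$ is invariant under left translations. So if $(x,y)$ satisfies $\theta$, then $(\beta x,\beta y)$ satisfies $\tilde\theta$. Lemma 2.5 gives $\varphi(x)\vdash\tilde\varphi(\beta x)$.

Conversely, (C) gives $\tilde\varphi(\beta x)=\exists v,c.(\tilde\theta(\beta x,v)\wedge\mathrm{Cos}(c))$. Consider the block map

$$y(g)=v(gt^{-1})_t,\qquad\text{where } t=c(g).$$

Take a solution $(x,v,c)$ and put $g_0=c(1)^{-1}$. Then $c(g_0ft)=t$, so $y(g_0ft)=v(g_0f)_t$. Also $x(g_0ft)=(\beta x)(g_0f)_t$. Hence the packing of $g\mapsto(x,y)(g_0g)$ is $f\mapsto(\beta x,v)(g_0f)$, which satisfies $\tilde\theta$. Thus $(x,y)$ satisfies $\theta$, and Lemma 2.5 gives $\tilde\varphi(\beta x)\vdash\varphi(x)$. ∎

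*Proof of Theorem 4.1.* If $[\![\varphi]\!]\subseteq[\![\psi]\!]$, then $[\![\tilde\varphi]\!]\subseteq[\![\tilde\psi]\!]$ over $F$. Hence $\tilde\varphi\vdash\tilde\psi$. This is Theorem 3.3 if $F$ is non-trivial. If $F$ is trivial, it holds because every diagram over $F$ equals a box. The derivation is also valid in $G$-**Trans**. Substituting $\beta x$ and applying Proposition 4.2 gives $\varphi\vdash\psi$. ∎

### 4.2 Absence of a Finite Axiomatization

**Theorem 4.3 (Proved in Appendix C).** *Let $G$ be infinite and virtually free, and let $b$ be a basis element of $F$. Let $\mathcal E$ be a finite set of sound equations. For every large enough prime $p$, the sound equation*

$$\exists y.[\sigma^by=y+1]=\top,\qquad\text{where } y \text{ has alphabet } \mathbb Z/p\mathbb Z, \tag{4}$$

*does not follow from $\mathcal E$ and the structural equations.*

The proof restricts the semantics to configurations that are eventually periodic in the direction of $b$, with a period prime to $p$. Presentations with fewer than $p$ states cannot detect this restriction, but a counter modulo $p$ can. The use of a large prime follows the classical argument for regular expressions [Red64, Con71].

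## 5 Transducers on the Remaining Groups

**Theorem 5.1 (Incompleteness).** *If $G$ is finitely generated and not virtually free, then the set of predicates $\varphi$ with $[\![\varphi]\!]=[\![\top]\!]$ is not recursively enumerable.*

We use two known results.

**Grid minors.** A finitely generated group is virtually free exactly when its Cayley graph has finite treewidth [KL05]. A graph whose finite subgraphs have bounded treewidth has finite treewidth [Tho89]. Finite graphs excluding a fixed square grid as a minor have bounded treewidth [RS86]. So if $G$ is not virtually free, then for every $n$ there are disjoint, finite, non-empty, connected sets $B_{ij}\subseteq G$, for $1\le i,j\le n$, with an edge between $B_{ij}$ and $B_{i'j'}$ whenever $|i-i'|+|j-j'|=1$.

**Periodic tilings.** It is undecidable whether a finite set of Wang tiles tiles some torus $(\mathbb Z/k\mathbb Z)^2$ [GK72]. The positive instances are recursively enumerable, so the negative ones are not.

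We do not try to force a grid to appear by local rules. Instead, the input is an arbitrary drawing in the Cayley graph, and the hidden coloring certifies that the drawing does not encode a tiled torus.

### 5.1 Drawings and Certificates

Let $\mathcal T$ be a non-empty finite set of Wang tiles, and let $A=(S\cup\{1\})^3\times\mathcal T\times\mathbb F_2$. A configuration $x\in A^G$ gives each $g\in G$ three *pointers* $x_0(g),x_1(g),x_2(g)$, a *tile* $\kappa(g)$ and a *charge* $\rho(g)$.

Put $p_d(g)=g\,x_d(g)$. Let $\Gamma_x$ be the multigraph on $G$ with one edge $(g,d)$ joining $g$ to $p_d(g)$, for each $g$ and each $d\in\{0,1,2\}$. It is locally finite.

Let $\hat p_d(g)$ be the fixed point reached by iterating $p_d$ from $g$. It is undefined if no fixed point is reached. For a word $\alpha=d_1\cdots d_k$, put $\hat p_\alpha=\hat p_{d_1}\circ\dots\circ\hat p_{d_k}$. Finally, put $H=\hat p_{01}$ and $V=\hat p_{02}$. All these partial maps preserve the connected components of $\Gamma_x$.

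**Definition 5.2 (Good Vertices).** A vertex $g$ is *good* if:

- $\hat p_\alpha(g)$ is defined for every $\alpha$ with $|\alpha|\le4$;
- $HV(g)=VH(g)$;
- $\kappa(H(g))$ fits to the right of $\kappa(g)$, and $\kappa(V(g))$ fits above $\kappa(g)$.

**Definition 5.3 (Certificate).** Consider maps $w_\alpha:G\to(\mathbb F_2\times\mathcal T)\cup\{\bot\}$ for $|\alpha|\le4$, and a map $j$ from the edges of $\Gamma_x$ to $\mathbb F_2$. Call a vertex $g$ *flagged* if one of the following holds:

- some $w_\alpha(g)$ is $\bot$;
- $w_{0102}(g)\ne w_{0201}(g)$;
- the tile of $w_{01}(g)$ does not fit to the right of $\kappa(g)$, or the tile of $w_{02}(g)$ does not fit above $\kappa(g)$.

The pair $(w,j)$ is a *certificate* for $x$ if the following conditions hold at every $g$.

- **(a)** For the empty word $\varepsilon$, we have $w_\varepsilon(g)=(u(g),\kappa(g))$ for some bit $u(g)$.
- **(b)** For $|\alpha|\le 3$, we have $w_{\alpha d}(g)=w_\alpha(g)$ if $x_d(g)=1$, and $w_{\alpha d}(g)=w_{\alpha d}(p_d(g))$ otherwise.
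- **(c)** If $g$ is not flagged, the sum of $j$ over the non-loop edges incident to $g$ is $\rho(g)$.

Storing $j(g,d)$ at $g$ makes a certificate a configuration over a finite alphabet. The conditions at $g$ read only the positions $g$ and $gs$ for $s\in S$. So they form a local predicate $\theta_{\mathcal T}$, which can be computed from $\mathcal T$ without solving the word problem. Put $\varphi_{\mathcal T}(x)=\exists w,j.\theta_{\mathcal T}(x,w,j)$.

**Proposition 5.4.** *A configuration $x$ has a certificate if and only if every finite component of $\Gamma_x$ consisting of good vertices has total charge $0$ in $\mathbb F_2$.*

*Proof.* Condition (b) gives $w_{\alpha d}(g)=w_\alpha(\hat p_d(g))$ whenever $\hat p_d(g)$ is defined. By induction,

$$w_\alpha(g)=w_\varepsilon(\hat p_\alpha(g))\quad\text{whenever }\hat p_\alpha(g)\text{ is defined.} \tag{5}$$

So a certificate never flags a good vertex. Summing (c) over a finite component of good vertices counts every non-loop edge twice. The total charge of that component is therefore $0$.

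Conversely, assume the condition on charges. In each finite component that contains a vertex which is not good, select one such vertex $g$. If $HV(g)$ and $VH(g)$ are defined and distinct, set $u(HV(g))=1$. Set $u=0$ everywhere else. The choices made in different components do not interfere.

Define $w_\varepsilon$ by (a). Define the other $w_\alpha$ by (5), with value $\bot$ where $\hat p_\alpha$ is undefined. Then (a) and (b) hold, and every selected vertex is flagged.

It remains to choose $j$. By compactness, it suffices to satisfy (c) on an arbitrary finite set $P$ of unflagged vertices. Consider a component that meets $P$.

- If it is not contained in $P$, join each of its vertices of charge $1$ in $P$ to a vertex outside $P$ by a path.
- If it is contained in $P$, it is finite and has no flagged vertex, so all its vertices are good. It then has an even number of vertices of charge $1$. Join them in pairs by paths.

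The sum modulo $2$ of the edge sets of these finitely many paths satisfies (c) on $P$. ∎

### 5.2 Incompleteness and Undecidability

**Proposition 5.5.** *Suppose $G$ is not virtually free. Then $[\![\varphi_{\mathcal T}]\!]=A^G$ if and only if $\mathcal T$ tiles no torus.*

*Proof.* Suppose some $x$ has no certificate. By Proposition 5.4, $\Gamma_x$ has a finite component $K$ of good vertices. On $K$ the maps $H$ and $V$ are total and commute. The non-empty set $K'=(HV)^{|K|}(K)$ is stable under both and is permuted by $HV$. Hence $H$ and $V$ are commuting permutations of $K'$. For $g\in K'$, the map $(i,k)\mapsto\kappa(H^iV^k(g))$ is a valid tiling of $\mathbb Z^2$, with period $|K|!$ in both directions.

Conversely, suppose $\mathcal T$ tiles a torus. Number its cells $1,\dots,n$. Let $\kappa_i$ be the tile of cell $i$, and let $h(i)$ and $v(i)$ be its right and upper neighbors. The permutations $h$ and $v$ commute.

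Take an $n\times n$ grid minor $(B_{ik})$ in $G$, and choose $g_{ik}\in B_{ik}$. The rows $R_i=\bigcup_kB_{ik}$ and the columns $C_k=\bigcup_iB_{ik}$ are two partitions of one finite set $U$ into connected sets. Define $x$ as follows.

- In $R_i$, the pointers $x_1$ follow a spanning tree of $R_i$ to the root $g_{i,h(i)}$.
- In $R_i$, the pointers $x_2$ follow a spanning tree of $R_i$ to the root $g_{i,v(i)}$.
- In $C_k$, the pointers $x_0$ follow a spanning tree of $C_k$ to the root $g_{kk}$.
- Each pointer is $1$ at the root of its tree and outside $U$.
- Every vertex of $R_i$ carries the tile $\kappa_i$. Tiles outside $U$ are arbitrary.
- The vertex $g_{11}$ is the only one with charge $1$.

All the maps $\hat p_d$ are total on $U$ and preserve it. For $g\in R_i$ we have

$$H(g)=g_{h(i),h(i)}\in R_{h(i)},\qquad V(g)=g_{v(i),v(i)}\in R_{v(i)}.$$

So the tiles fit, and $HV(g)=VH(g)$ because $hv=vh$. Every vertex of $U$ is thus good. No edge of $\Gamma_x$ leaves $U$, so the component of $g_{11}$ is finite, consists of good vertices, and has total charge $1$. By Proposition 5.4, $x$ has no certificate. ∎

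*Proof of Theorem 5.1.* The map $\mathcal T\mapsto\varphi_{\mathcal T}$ is computable. By Proposition 5.5, an enumeration of the true equations $\varphi=\top$ would give an enumeration of the tile sets that tile no torus. No such enumeration exists. ∎

Theorems 4.1, 4.3 and 5.1 together prove Theorem 1.1. The last construction also has consequences that do not mention diagrams. In the following statement, alphabets and local rules are part of the input.

**Corollary 5.6 (Proved in Appendix D).** *For a finitely generated group $G$, each of the following problems is decidable if and only if $G$ is virtually free:*

1. *whether two sofic subshifts are equal;*
2. *whether a sofic subshift is the full shift;*
3. *whether a block map $B^G\to A^G$ is surjective.*

*If $G$ is non-amenable, the same holds for surjectivity of cellular automata, which is the case $A=B$ of the third problem.*

## 6 Conclusion

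The closest work on axiomatization is [C+25], from which we take the relational language and the question. Bojańczyk, Lewandowski and Michno [BLM26] give a purely equational theory of rational functions on finite words, in a different syntax. Comfort and de Felice [CdF26] develop a general semantics of stateful processes based on finite observations. Das and Riba [DR20] axiomatize MSO on infinite trees, in a logic with negation.

Several ingredients of our completeness proof are classical. Subset constructions for sofic tree shifts appear in [CCFŠ13]. Selecting a solution from consistent sets on a tree goes back to Freuder [Fre82]. The schema (R) plays the role of the auxiliary variables of Abadi and Lamport [AL91].

On the negative side, grid minors are the source of undecidability in the work of Seese [See91] and of Kuske and Lohrey [KL05]. Theyssier [The24] uses MSO to characterize the groups on which first-order properties of cellular automata orbits are undecidable, and related problems on graphs are considered in [PT25]. Corollary 5.6 shows that surjectivity of block maps alone already separates the virtually free groups from the others. Surjectivity of cellular automata on $\mathbb Z^2$ was proved undecidable by Kari [Kar94]. Barbieri and Bitar [BB26] extend his argument for reversibility to groups that have an undecidable domino problem and a suitable space-filling tileset. Our condition (c) is the handshake argument known from the soficity of the even shift, recalled in [GM26].

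We end with three questions.

**The domino problem.** Our reduction quantifies over all inputs, so it does not settle the conjecture of [BS18]. That conjecture concerns diagrams with no input and no output.

**Amenable groups.** The last part of Corollary 5.6 needs a surjective block map onto a larger full shift, which amenable groups do not have. Is surjectivity of cellular automata undecidable on every finitely generated amenable group that is not virtually cyclic?

**Smaller schemas.** Infinitely many instances of (R) are necessary by Theorem 4.3. Which families of instances are sufficient?

## References

- [AL91] M. Abadi, L. Lamport. The existence of refinement mappings. *Theoret. Comput. Sci.* 82, 1991.
- [BB26] S. Barbieri, N. Bitar. Space-filling groups. arXiv:2611.36593.
- [BLM26] M. Bojańczyk, K. Lewandowski, K. Michno. The equational theory of rational string-to-string functions. arXiv:2611.34324.
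- [BS18] A. Ballier, M. Stein. The domino problem on groups of polynomial growth. *Groups Geom. Dyn.* 12, 2018.
- [BSS18] F. Bonchi, J. Seeber, P. Sobociński. Graphical conjunctive queries. *CSL*, 2018.
- [C+25] T. Carette, M. de Visme, V. Ducros, V. Lutfalla, E. Moutot. Complete compositional syntax for finite transducers on finite and bi-infinite words. arXiv:2502.06450.
- [CC10] T. Ceccherini-Silberstein, M. Coornaert. *Cellular Automata and Groups*. Springer, 2010.
- [CCFŠ13] T. Ceccherini-Silberstein, M. Coornaert, F. Fiorenzi, Z. Šunić. Cellular automata between sofic tree shifts. *Theoret. Comput. Sci.* 506, 2013.
- [CdF26] C. Comfort, G. de Felice. Finite observations, infinite behaviour: bicategorical semantics for stateful monoidal processes. arXiv:2607.03996.
- [Con71] J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.
- [CW87] A. Carboni, R. F. C. Walters. Cartesian bicategories I. *J. Pure Appl. Algebra* 49, 1987.
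- [DR20] A. Das, C. Riba. A functional (monadic) second-order theory of infinite trees. *Log. Methods Comput. Sci.* 16, 2020.
- [Fre82] E. C. Freuder. A sufficient condition for backtrack-free search. *J. ACM* 29, 1982.
- [GK72] Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13, 1972.
- [GM26] N. Gladkov, I. Mitrofanov. The Odd Shift is not sofic in dimensions $d\ge3$. arXiv:2611.21008.
- [Kar94] J. Kari. Reversibility and surjectivity problems of cellular automata. *J. Comput. System Sci.* 48, 1994.
- [KL05] D. Kuske, M. Lohrey. Logical aspects of Cayley-graphs: the group case. *Ann. Pure Appl. Logic* 131, 2005.
- [MS85] D. Muller, P. Schupp. The theory of ends, pushdown automata, and second-order logic. *Theoret. Comput. Sci.* 37, 1985.
- [OW87] D. Ornstein, B. Weiss. Entropy and isomorphism theorems for actions of amenable groups. *J. Analyse Math.* 48, 1987.
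- [PT25] N. Pytheas Fogg, G. Theyssier. Domino and cellular automata problems on graphs. Talk at SDA2, Montpellier, 2025.
- [Red64] V. N. Redko. On defining relations for the algebra of regular events. *Ukrain. Mat. Zh.* 16, 1964.
- [RS86] N. Robertson, P. Seymour. Graph minors V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.
- [See91] D. Seese. The structure of the models of decidable monadic theories of graphs. *Ann. Pure Appl. Logic* 53, 1991.
- [The24] G. Theyssier. FO logic on cellular automata orbits equals MSO logic. *ICALP*, 2024.
- [Tho89] C. Thomassen. Configurations in graphs of large minimum degree, connectivity, or chromatic number. *Ann. New York Acad. Sci.* 555, 1989.

## A Proofs for the Structural Equations

Every term $t$ satisfies $\Delta\circ t=(t\times t)\circ\Delta$ and ${!}\circ t={!}$. For function boxes this is (S1). For shifts it follows from (S2) and (S4). Both identities are preserved by composition and product. So $\times$ is a categorical product on terms, which justifies our use of variables and tuples.

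For a finite set $K\subseteq G$, let $\tau_K=(\sigma^k)_{k\in K}:A\to A^K$. Sliding the shifts toward the input and merging them by (S3) puts every term in the form $f\circ\tau_K$, with $f$ a function. The set $K$ can be enlarged freely, by discarding the extra components. Hence every local predicate equals some $R\circ\tau_K$, and local predicates are closed under $\wedge$ and under substitution.

*Proof of Lemma 2.3.*

1. The pair $(\Delta,!)$ is a cocommutative comonoid. So $\wedge$ is associative and commutative, with unit $\top$. It is idempotent by (S5), taking $\mathbb 1$ as the alphabet of $y$.
2. The first claim follows from the two identities above. The second is the interchange law.
3. Quantifiers merge because $!^t_B\times{!^t_C}={!^t_{B\times C}}$. Both sides of the stated equation are $\varphi\times\psi$ preceded by the box that relates $a$ to $(a,b,a)$ for all $b$.
4. Equation (S5) says that $\varphi(x,y)\vdash\exists y'.\varphi(x,y')$. With items 1 and 2, this gives the implication from right to left. Conversely, if $\varphi=\varphi\wedge\psi$, then item 3 gives $\exists y.\varphi=(\exists y.\varphi)\wedge\psi$. ∎

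*Proof of Proposition 2.4.* Let $P_g=(\mathrm{id}\times\sigma^g)\circ\Delta\circ{!^t}$. By the snake equation of **FinRel**, $\sigma^g=(\epsilon\times\mathrm{id})\circ(\mathrm{id}\times P_g)$. Make this replacement for each shift of the given predicate. The diagrams $P_g$ have no input, so (S1) moves them to the front. What remains contains no shift and merges into one box $R$. The result is

$$\exists y_1,\dots,y_n.\ R(x,y_1,\sigma^{g_1}y_1,\dots,y_n,\sigma^{g_n}y_n).\qquad∎$$

*Proof of Lemma 2.5.* Represent $t$ by a term and put $\theta''(x,y)=\theta'(x,t(x,y))$. This predicate is local, and $[\![\theta]\!]\subseteq[\![\theta'']\!]$. Write $\theta=R\circ\tau_K$ and $\theta''=R''\circ\tau_K$ with the same $K$.

For $g\in G$, let $X_g$ be the closed set of configurations $u$ with $(u(gk))_{k\in K}\in R$. The intersection of all the $X_g$ lies in the open set $\{u\mid(u(k))_{k\in K}\in R''\}$. By compactness, so does $\bigcap_{g\in M}X_g$ for some finite set $M$ containing $1$.

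By (S2) and (S4), $R\circ\sigma^g=R$. Idempotence of $\wedge$ then gives

$$\theta=\bigwedge_{g\in M}R\circ\sigma^g\circ\tau_K=P\circ\tau_{MK},$$

where $P$ is the set of patterns on $MK$ that satisfy $R$ at every $g\in M$. Likewise $\theta''=P''\circ\tau_{MK}$, where $P''$ is the set of patterns that satisfy $R''$ at $1$.

Every pattern extends to a configuration, so $P\subseteq P''$. Thus $\theta\wedge\theta''=(P\cap P'')\circ\tau_{MK}=\theta$. Substituting $t$ in (S5) gives $\theta''\vdash\exists z.\theta'$. So $\theta\vdash\exists z.\theta'$, and Lemma 2.3(4) concludes. ∎

## B Proofs for Free Groups

### B.1 From Diagrams to Presentations

We prove Proposition 3.2. Let $A$ and $B$ be the alphabets of $x$ and $y$. Write $\theta=R\circ\tau_K$, where $K$ is a ball around $1$. Put $Y=(A\times B)^K$ and define:

- $(a,q)\in L$ if $q\in R$ and $a$ is the first component of $q(1)$;
- $(q,q')\in E_s$ if $q(sk)=q'(k)$ whenever $k,sk\in K$;
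- $\pi(q)$ as the second component of $q(1)$.

If $(x,y)$ satisfies $\theta$, then $\tau_K(x,y)$ is a run over $x$. Conversely, let $r$ be a run over $x$. Induction on the length of $k\in K$ gives $r(g)(k)=r(gk)(1)$. Hence $r=\tau_K(x,\pi(r))$, and $(x,\pi(r))$ satisfies $\theta$. Two applications of Lemma 2.5 give the equation. ∎

### B.2 Soundness of the Recursion and End Equations

In (R), the unknown $m_s(g)$ depends on the unknowns $m_t(gt)$ with $t\ne s^{-1}$. A cycle of dependencies would give a non-empty reduced word equal to $1$ in $F$, so there is none. Any finite set of the equations can therefore be solved: give arbitrary values to the unknowns that they do not define, then evaluate the others in dependency order. By compactness, the whole system has a solution.

For (E), fix a basis element $b$. Put $\omega(b^n)=b$ for $n\ge0$. For any other $g$, let $\omega(g)$ be the inverse of the last letter of its reduced word. Each edge of the ray $1,b,b^2,\dots$ is then oriented only away from $1$, and each other edge only toward $1$. ∎

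## C Proof for Virtually Free Groups

We prove Theorem 4.3. Equation (4) is sound because $b$ has infinite order.

**A second semantics.** Fix a prime $p$. For $n\ge1$, let $W_n\subseteq F$ be the set of reduced words beginning with $b^n$. Call $x\in A^F$ *tame* if there are $N,\ell\ge1$ with $p\nmid\ell$ such that $x(b^\ell f)=x(f)$ for all $f\in W_N$. Call $x\in A^G$ tame if $\tilde x$ is tame.

Constant configurations are tame, and letter-to-letter maps preserve tameness. A pair of tame configurations is tame: take the larger threshold and the product of the periods. Shifts preserve tameness, by (3) and the inclusion $W_{N+|f'|}f'\subseteq W_N$.

Interpret each alphabet as its set of tame configurations, and restrict boxes and shifts to these sets. Extend this by composition and product to an interpretation $[\![-]\!]_p$ of all diagrams. Boxes still compose as in **FinRel**, because an intermediate letter can be chosen as a function of the two outer letters. The rest of (S1)–(S4) is immediate, and (S5) holds for arbitrary relations. So $[\![-]\!]_p$ satisfies the structural equations.

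For local $\theta$, the set $[\![\exists y.\theta]\!]_p$ consists of the tame $x$ that have a tame witness $y$.

**Pumping.** Consider a presentation $(Y,L,E)$ over $F$ with $|Y|<p$. We claim that if a tame $x$ has a run $r$, then it has a tame run.

Let $N,\ell$ witness that $x$ is tame. There are $0\le i<j\le|Y|$ with $r(b^{N+i\ell})=r(b^{N+j\ell})$. Put $n=N+i\ell$ and $d=(j-i)\ell$, so that $p\nmid d$. With $M=W_n\setminus W_{n+d}$, we have $W_n=\bigsqcup_{k\ge0}b^{kd}M$. Define

$$r'=r\ \text{ outside } W_n,\qquad r'(b^{kd}f)=r(f)\ \text{ for } f\in M,\ k\ge0.$$

Then $r'$ is tame. Since $x(b^{kd}f)=x(f)$ for $f\in M$, it satisfies the run conditions inside each piece, as well as outside $W_n$.

The remaining edges are $\{b^{n+kd-1},b^{n+kd}\}$ for $k\ge0$. For $k=0$, the values at the two ends are unchanged. For $k\ge1$, they are $r(b^{n+d-1})$ and $r(b^n)=r(b^{n+d})$, which are related by $E_b$. So $r'$ is a run.

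**Conclusion.** Bend both sides of each equation of $\mathcal E$ into predicates, and put each one in the form $\varphi=\exists y.\theta$. Apply Proposition 3.2 to each $\tilde\theta$. This gives finitely many presentations, which do not depend on $p$. Let $p$ exceed all their numbers of states.

If $x\in[\![\varphi]\!]$ is tame, then $\tilde x$ has a run, and hence a tame run. Applying $\pi$ and unpacking gives a tame witness for $x$. Thus $[\![\varphi]\!]_p$ is the set of tame elements of $[\![\varphi]\!]$, for each of these predicates. The equations of $\mathcal E$ are sound, so they hold in $[\![-]\!]_p$.

However, any solution of $\sigma^by=y+1$ satisfies $y(b^{n+\ell})=y(b^n)+\ell$ for all $n$ and $\ell$. If $y$ were tame, (3) would show that $n\mapsto y(b^n)$ is eventually periodic with a period prime to $p$, a contradiction. So (4) fails in $[\![-]\!]_p$ and is not derivable. ∎

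## D Proof for the Decision Problems

We prove Corollary 5.6. Each instance of each problem translates effectively into an MSO sentence on the labeled Cayley graph of $G$. For virtually free $G$, that theory is decidable [MS85].

Assume now that $G$ is not virtually free. Proposition 5.5 shows that the first two problems are undecidable.

For the third, write $y=(w,j)$ and consider the block map $\Phi:(x,e,y)\mapsto(x,e')$, where $e$ and $e'$ are configurations of bits. We set $e'(g)=e(g)$ if conditions (a)–(c) hold at $g$, and $e'(g)=1$ otherwise. If every $x$ has a certificate, then $\Phi$ is surjective. Conversely, a preimage of $(x,0)$ contains a certificate for $x$. So $\Phi$ is surjective exactly when $\mathcal T$ tiles no torus.

Finally, let $G$ also be non-amenable. We make the two alphabets equal by means of a block map onto a larger full shift, in the spirit of [OW87]. By the doubling characterization of non-amenability [CC10, Section 4.9], there are a finite set $K\subseteq G$ and maps $k_1,k_2:G\to K$ such that $(g,i)\mapsto gk_i(g)$ is injective. For an alphabet $C$, define

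$$\Psi:(K^2\times C)^G\to(C^2)^G,\qquad \Psi(l_1,l_2,c)(g)=\big(c(gl_1(g)),\,c(gl_2(g))\big).$$

Taking $l_i=k_i$ shows that $\Psi$ is surjective.

Given any block map $\Phi:B^G\to A^G$, put $n=|B||K|^2$. Choose alphabets $C$ and $M$ with $|C|=|A|n$ and $|M|=|K|^2n$. Then

$$|A\times M|=|K^2\times C|\qquad\text{and}\qquad|C^2|\ge n^2=|B\times M|.$$

Composing $\Psi$ with letter-to-letter maps therefore gives a surjective block map $(A\times M)^G\to(B\times M)^G$. Follow it by $\Phi\times\mathrm{id}$. The result is a cellular automaton on $(A\times M)^G$ that is surjective exactly when $\Phi$ is. The set $K$ depends only on $G$, so this reduction is computable. ∎
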